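# Inflating short loops: an elementary proof of contractible almost existence in cotangent bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barraud, Damian, Humilière and Oancea proved almost existence of contractible closed characteristics for a large class of hypersurfaces in cotangent bundles of non-aspherical manifolds. Their proof uses Floer homology with differential graded coefficients. We give a short finite-dimensional proof, using one gradient-like flow on a space of polygons, the Arzelà–Ascoli theorem, transversality and the Hurewicz theorem. It also gives a sharp bound on the integral of the least period over the energy levels.

## 1. Results

Throughout, $Q$ is a closed connected $n$-manifold and $\pi:T^*Q\to Q$ is the projection. A regular level $\Sigma=K^{-1}(c)$ of a smooth proper function $K:T^*Q\to\mathbb R$ has the *contractible almost existence property* if almost every nearby level carries a closed orbit of $X_K$ that is contractible in $T^*Q$. Closed orbits need not be prime.

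We prove the main theorem of [BDHO].

**Theorem A.** *Let $Q$ and $S$ be closed oriented $n$-manifolds, let $\varphi:S\to T^*Q$ be continuous, and put $d=\deg(\pi\circ\varphi)$. Assume that either*

1. *$d=\pm1$ and $\pi_k(Q)\neq0$ for some $k\ge2$, or*
2. *$d\ne0$ and $\pi_k(Q)\otimes\mathbb Q\ne0$ for some $k\ge2$.*

*Then every hypersurface $\Sigma$ bounding a relatively compact domain $U\supset\varphi(S)$ has the contractible almost existence property.*

### Previous work

For hypersurfaces enclosing the zero section, Hofer and Viterbo [HV] found closed characteristics on nearby levels by an infinite-dimensional linking argument. Asselle and Starostka [AS] simplified that argument. For the same hypersurfaces, Benedetti and Kang [BK] used symplectic homology to prove contractible almost existence, provided the space of contractible loops has nonzero homology relative to the constant loops.

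The property holds for all closed hypersurfaces if the Hurewicz map $\pi_2(Q)\to H_2(Q)$ is nonzero [AFO], or if $Q$ is rationally inessential [FP].

The only proof of Theorem A that I know of is the one in [BDHO]. It builds on Morse homology with DG coefficients and constructs Floer and symplectic homology with such coefficients. It then proves a DG Viterbo isomorphism from the classical one, bounds a relative capacity by spectral invariants, and applies the Hofer–Zehnder–Struwe theorem.

### What is new

The proof below uses none of these tools, and no infinite-dimensional variational theory. It also gives an explicit estimate, which we now state.

Embed $Q$ in some $\mathbb R^\nu$, use the induced metric, and fix a base point $*\in Q$. Regard $\Omega^2Q$, the space of based maps $S^2\to Q$, as the space of paths of free loops that start at some constant loop and end at the constant loop $*$.

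A *sweepout* is a smooth map
$$f:B\times[0,1]\times\mathbb R/\mathbb Z\to Q,\qquad (x,u,t)\mapsto f(x,u,t),$$
where $B$ is a closed oriented manifold and $f=*$ for $u$ near $0$ and $1$. It defines a map $f:B\to\Omega^2Q$ and a class
$$[f]=f_*[B]-\mathrm{const}_*[B]\in H_{\dim B}(\Omega^2Q;\mathbb Z),$$
where $\mathrm{const}$ sends $B$ to the constant sphere. The second term matters only when $\dim B=0$.

**Theorem 1.** *Let $Q,S$ be closed oriented $n$-manifolds, let $\varphi:S\to T^*Q$ be continuous, and put $d=\deg(\pi\circ\varphi)$. Let $R,L>0$, and suppose there is a sweepout $f$ with $d[f]\neq0$ and $|\partial_tf|\le L$.*

*(a) Let $H:T^*Q\to[0,\infty)$ be smooth, zero near $\varphi(S)$, and equal to a constant $m>RL$ on $\{|p|\ge R\}$. Then $X_H$ has a nonconstant contractible $1$-periodic orbit.*

*(b) Let $[e_0,e_1]$ consist of regular values of a smooth function $K$ with $\varphi(S)\subset\{K<e_0\}$ and $\{K<e_1\}\subset\{|p|<R\}$. Let $\operatorname{Per}(e)$ be the infimum of the periods of contractible closed orbits of $X_K$ on $K^{-1}(e)$, with $\inf\emptyset=\infty$. Then*
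$$\int_{e_0}^{e_1}\operatorname{Per}(e)\,de\le RL .$$

The constant is sharp. On the unit sphere $S^2$, take $\varphi$ to be the zero section, $f$ the sweepout by parallels, and $K=|p|$ away from the zero section. Then $L=\operatorname{Per}=2\pi$, and we may take $e_1=R$ and let $e_0\to0$.

### The idea and its sources

If $H$ has no such orbit, an upward flow of a discrete action inflates a family of short loops until they are too fast to belong to the sweepout. None of them becomes constant along the way (§§3–5). Intersecting this deformation with the sweepout gives a cobordism that proves $d[f]=0$ (§6).

Several ingredients have antecedents.

- The linking geometry descends from [HV].
- Sweepouts go back to Birkhoff and Lyusternik–Fet. The use of $\Omega^2Q$ in this problem is from [BDHO].
- Discrete action functionals go back to Chaperon [Ch], and were developed for cotangent bundles by Laudenbach–Sikorav, Viterbo and Kragh.
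- Freezing the vertices when an edge becomes long follows Kragh [Kr], and the weighted gradient is Cerami's device [Ce].
- The deduction of (b) from (a) is a variant of the argument of Hofer–Zehnder and Struwe; see [HZ].

No result of these works is used.

## 2. Reduction to Theorem 1(a)

**Proof that (a) implies (b).** The set $K^{-1}[e_0,e_1]$ is compact and $X_K$ has no zero there, so the periods of its closed orbits have a positive lower bound. A limit of contractible closed orbits with bounded periods is a contractible closed orbit. Hence $\operatorname{Per}$ is positive and lower semicontinuous. Its integral is therefore the supremum of $\int\beta$ over all $\beta\in C_c^\infty(e_0,e_1)$ with $0\le\beta<\operatorname{Per}$.

Suppose some such $\beta$ has $\int\beta>RL$. Then (a) applies to
$$H(z)=\int_{-\infty}^{K(z)}\beta(e)\,de .$$
Since $X_H=\beta(K)X_K$, the resulting orbit lies on a level $K=e$ with $\beta(e)>0$. It is a reparametrized contractible orbit of $X_K$ of period $\beta(e)<\operatorname{Per}(e)$, a contradiction. ∎

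**Proof that (b) implies Theorem A.** Let $\widetilde Q$ be the universal cover. Let $k\ge2$ be minimal with $\pi_k(Q)\ne0$ in case 1, and minimal with $\pi_k(Q)\otimes\mathbb Q\neq0$ in case 2. By the Hurewicz theorem and its rational version [Sp, §§7.5, 9.6], the map $\pi_k(\widetilde Q)\to H_k(\widetilde Q)$ is an isomorphism in case 1 and a rational isomorphism in case 2. So there is a based map $F:S^k\to\widetilde Q$ with $d\,F_*[S^k]\ne0$.

Let $B=S^{k-2}$, or a point if $k=2$. Collapse the complement of a small ball in $B\times S^2$, chosen away from the poles, to get a degree one map $B\times S^2\to S^k$. Composing with $F$, projecting to $Q$ and smoothing gives a sweepout $f$.

Lifting based spheres to $\widetilde Q$ defines an evaluation map $\Omega^2Q\times S^2\to\widetilde Q$. It sends $[f]\times[S^2]$ to $F_*[S^k]$. Hence $d[f]\ne0$.

Now write $\Sigma=K^{-1}(c)$. Replacing $(K,c)$ by $(-K,-c)$ if necessary, we have $U=\{K<c\}$. Then (b) applies for $e_0<c<e_1$ close to $c$ and $R$ large. So $\operatorname{Per}(e)<\infty$ for almost every $e\in[e_0,e_1]$. ∎

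Sections 3–6 prove Theorem 1(a). Write $\varphi(s)=(\psi(s),\xi(s))$, where $\psi=\pi\circ\varphi$. Since $H$ vanishes near $\varphi(S)$, we may perturb $\varphi$ so that it is smooth and $*$ is a regular value of $\psi$. Note that $|\xi|<R$.

## 3. The discrete action

Identify $T^*Q$ with $TQ\subset\mathbb R^\nu\times\mathbb R^\nu$, and let $P_q$ be the orthogonal projection onto $T_qQ$. By compactness there is $\kappa>0$ such that, for all $q,q'\in Q$,
$$\|P_q-P_{q'}\|\le\kappa|q-q'|,\qquad |(1-P_q)(q'-q)|\le\kappa|q'-q|^2. \tag{1}$$
Fix $0<\varepsilon\le1/(2\kappa)$ such that the $\varepsilon$-neighbourhood of $Q$ is tubular, with nearest-point retraction $r$.

A tangent vector $(\dot q,\dot p)$ to $TQ$ is determined by its two components $\dot q$ and $P_q\dot p$, which are arbitrary vectors of $T_qQ$. For a function $G$ on $TQ$, define $G_q,G_p\in T_qQ$ by
$$dG(\dot q,\dot p)=\langle G_q,\dot q\rangle+\langle G_p,P_q\dot p\rangle .$$
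Hamilton's equations are $\dot q=G_p$, $P_q\dot p=-G_q$.

### Modifying $H$ at infinity

Convolve $y\mapsto\max(m,Ly)$ with a narrow even mollifier. Since $m>RL$, the result $h$ equals $m$ near $[0,R]$. It also satisfies $0\le h'\le L$ and $h(y)\ge Ly$.

Put $G=H$ on $\{|p|\le R\}$ and $G=h(|p|)$ elsewhere. Then $G\ge0$, the gradients $G_q,G_p$ are bounded, and
$$L|p|-G\le RL\quad\text{everywhere}, \tag{2}$$
$$a:=\langle p,G_p\rangle-G\le0\quad\text{on }\{|p|\ge R\}. \tag{3}$$

### Polygons

For $N\ge3$, a *polygon* is a point $\mathbf q=(q_i)_{i\in\mathbb Z/N}$ of $Q^N$. Write
$$\Delta_i=q_{i+1}-q_i,\qquad P_i=P_{q_i},\qquad \ell(\mathbf q)=\sum_i|\Delta_i| .$$
Let $\bar{\mathbf q}:\mathbb R/\mathbb Z\to\mathbb R^\nu$ be the piecewise affine loop with $\bar{\mathbf q}(i/N)=q_i$. If all $|\Delta_i|<\varepsilon$, the polygon defines the loop $r\circ\bar{\mathbf q}$ in $Q$.

Let $\Lambda\subset Q^N$ be the open set of polygons that have all $|\Delta_i|<\varepsilon$ and define a contractible loop. Let $M\subset(TQ)^N$ be the set of $\mathbf z=(\mathbf q,\mathbf p)$ with $\mathbf q\in\Lambda$, and write $z_i=(q_i,p_i)$. The *discrete action* is
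$$A:M\to\mathbb R,\qquad A(\mathbf z)=\sum_i\langle p_i,\Delta_i\rangle-\frac1N\sum_iG(z_i).$$
From $G\ge0$ and (2) we get
$$A\le0\ \text{ if $\mathbf q$ is constant},\qquad A\le RL\ \text{ if all }|\Delta_i|\le L/N. \tag{4}$$

The partial gradients of $A$ are
$$A_{p_i}=P_i\Delta_i-\tfrac1NG_p(z_i), \tag{5}$$
$$A_{q_i}=P_ip_{i-1}-p_i-\tfrac1NG_q(z_i)+E_i,\qquad |E_i|\le\kappa^2|p_i||\Delta_i|^2. \tag{6}$$
To check (6), move $q_i$ at unit speed while keeping $P_i\dot p_i=0$. The term $E_i$ accounts for $\langle\dot p_i,\Delta_i\rangle$. The vector $\dot p_i=\dot P_ip_i$ is normal to $Q$ and has length at most $\kappa|p_i|$. The normal part of $\Delta_i$ has length at most $\kappa|\Delta_i|^2$.

Finally, choose a smooth compactly supported $\chi:\Lambda\to[0,1]$ that equals $1$ where all $|\Delta_i|\le\varepsilon/2$. Using Euclidean norms on $(\mathbb R^\nu)^N$, put
$$\mu=\sqrt{1+|\mathbf p|^2},\qquad W=\sqrt{\chi^2|A_{\mathbf q}|^2+\mu^2|A_{\mathbf p}|^2}.$$

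## 4. Almost critical polygons converge to orbits

**Lemma 2.** *Let $\delta>0$. Suppose that for infinitely many $N$ there is $\mathbf z\in M$ with $A(\mathbf z)\ge\delta$ and $W(\mathbf z)\le N^{-2}$. Then $X_H$ has a nonconstant contractible $1$-periodic orbit.*

*Proof.* All implied constants are independent of $N$ and $i$.

*The edges are short.* By (5), $P_i\Delta_i=O(1/N)$. By (1), $|(1-P_i)\Delta_i|\le\kappa|\Delta_i|^2\le|\Delta_i|/2$. So $\Delta_i=O(1/N)$, and then
$$\Delta_i=\tfrac1NG_p(z_i)+O(N^{-2}). \tag{7}$$
In particular, for large $N$ we have $\chi(\mathbf q)=1$, and so $|A_{\mathbf q}|\le N^{-2}$.

*The momenta are bounded.* By (5),
$$\frac1N\sum_i a(z_i)=A(\mathbf z)-\langle\mathbf p,A_{\mathbf p}\rangle\ge\delta-N^{-2}.$$
After a cyclic relabelling, $a(z_0)\ge\delta-N^{-2}$. For large $N$ this is positive, so $|p_0|<R$ by (3). Put $b=\max_i|p_i|$. By (6),
$$p_i=P_ip_{i-1}-\tfrac1NG_q(z_i)+O\big((1+b)N^{-2}\big). \tag{8}$$
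Since $|P_ip_{i-1}|\le|p_{i-1}|$, iterating from $i=0$ gives $b\le R+O(1)+O(b/N)$. Hence $b=O(1)$.

*Passing to the limit.* By (8),
$$P_i(p_i-p_{i-1})=-\tfrac1NG_q(z_i)+O(N^{-2}). \tag{9}$$
By (1), we also have $(1-P_i)(p_i-p_{i-1})=(P_i-P_{i-1})p_{i-1}=O(1/N)$.

So the piecewise affine loops through the points $z_i$ are uniformly bounded and uniformly Lipschitz. A subsequence converges uniformly to a Lipschitz loop $z=(q,p)$ in $TQ$, and the derivatives converge weakly. By (7) and (9), $\dot q=G_p(z)$ and $P_q\dot p=-G_q(z)$ almost everywhere. Thus $z$ is a $1$-periodic orbit of $X_G$. It is contractible, because $q$ is a uniform limit of contractible loops.

We have $a(z(0))\ge\delta$. Hence $|p(0)|<R$ by (3), and $G_p(z(0))\ne0$ because $G\ge0$. So $z$ is nonconstant. It cannot meet $\{|p|=R\}$, which consists of rest points. It therefore stays in $\{|p|<R\}$, where $G=H$. ∎

## 5. Inflating short loops

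Choose $\rho>0$ such that $G(q,p)=0$ whenever $|q-\psi(s)|\le2\rho$ and $|p-\xi(s)|\le2\rho$ for some $s\in S$. Then choose $0<\eta<\min(\varepsilon,\rho)$ so small that
$$\delta:=\tfrac12\rho\eta-\kappa(R+\rho)\eta^2>0.$$
In particular $\kappa R\eta<\rho$. These constants do not depend on $N$.

Define
$$g_0=\psi\times\mathrm{id}:S\times Q^{N-1}\to Q^N,\qquad (s,q_1,\dots,q_{N-1})\mapsto(\psi(s),q_1,\dots,q_{N-1}),$$
and put
$$D=\{\ell\circ g_0\le\eta\},\qquad D^\circ=\{\ell\circ g_0<\eta\},\qquad \partial D=D\setminus D^\circ .$$
The set $D$ is compact and $D^\circ$ is an oriented manifold. We need no regularity of $\partial D$.

For $w\in D$ and $\mathbf q=g_0(w)$, the loop $\bar{\mathbf q}$ stays within distance $\eta$ of $q_0=\psi(s)$. So
$$v\mapsto r\circ\big((1-v)q_0+v\bar{\mathbf q}\big),\qquad v\in[0,1], \tag{10}$$
is a path from a constant loop to the loop of $\mathbf q$, depending continuously on $w$. In particular $g_0(D)\subset\Lambda$.

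**Lemma 3.** *The map $g_0:D\to\Lambda$ has a smooth lift $j:D\to M$ with $A\circ j\ge\delta$ on $\partial D$.*

*Proof.* We tilt the covector $\xi(s)$ in the direction of motion. With $\theta=\eta/(2N)$, define $j$ by
$$p_i=P_i\zeta_i,\qquad \zeta_i=\xi(s)+\rho\,\frac{\Delta_i}{\sqrt{|\Delta_i|^2+\theta^2}} .$$
Then $|q_i-\psi(s)|\le\eta$ and $|p_i-\xi(s)|\le\kappa\eta R+\rho\le2\rho$. Hence $G(z_i)=0$ for all $i$.

Now use (1), the identity $\sum_i\Delta_i=0$, and the inequality $y^2/\sqrt{y^2+\theta^2}\ge y-\theta$ for $y\ge0$:
$$A=\sum_i\langle\zeta_i,P_i\Delta_i\rangle\ \ge\ \sum_i\langle\zeta_i,\Delta_i\rangle-\kappa(R+\rho)\sum_i|\Delta_i|^2\ \ge\ \rho(\ell-N\theta)-\kappa(R+\rho)\ell^2 .$$
For $\ell=\eta$ the right side equals $\delta$. ∎

**Proposition 4.** *Suppose $X_H$ has no nonconstant contractible $1$-periodic orbit. Then for all large $N$ there is a homotopy $g_v:D\to\Lambda$, $v\in[0,1]$, starting at $g_0$ and smooth on $[0,1]\times D^\circ$, such that:*

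*(i) for every $v$, no polygon in $g_v(\partial D)$ is constant;*

*(ii) every polygon in $g_1(\partial D)$ has an edge longer than $L/N$.*

*Proof.* By Lemma 2, for all large $N$ we have $W>N^{-2}$ on $\{A\ge\delta\}$. Fix such an $N$. Let $V$ be the smooth vector field on $M$ with components
$$\dot q_i=\frac{\chi^2A_{q_i}}{\sqrt{1+W^2}},\qquad P_i\dot p_i=\frac{\mu^2A_{p_i}}{\sqrt{1+W^2}} .$$
Along a flow line, $\mathbf q$ moves only within the compact set $\operatorname{supp}\chi$, and $|\dot\mu|\le\mu$. So the flow $\Phi_t$ of $V$ exists for all time.

We have $dA(V)=W^2/\sqrt{1+W^2}$. This is nonnegative, and on $\{A\ge\delta\}$ it is at least some constant $c_N>0$. By Lemma 3,
$$A(\Phi_t(j(w)))\ge\delta+c_Nt\qquad\text{for } w\in\partial D,\ t\ge0.$$
Put $T=RL/c_N$, and let $g_v(w)$ be the $\mathbf q$-component of $\Phi_{vT}(j(w))$. Then (i) and (ii) follow from (4). ∎

## 6. Proof of Theorem 1(a)

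Suppose that $X_H$ has no nonconstant contractible $1$-periodic orbit. We show that $d[f]=0$. Fix $N>L/\varepsilon$ for which Proposition 4 holds. From now on we regard polygons in $\Lambda$ as loops in $Q$.

**Sampling the sweepout.** Define
$$\gamma:B\times[0,1]\to\Lambda,\qquad\gamma(x,u)=\big(f(x,u,i/N)\big)_i .$$
All edges of these polygons have length at most $L/N$. For $u$ near $0$ and $1$, $\gamma(x,u)$ is the constant polygon $*$.

The maps $B\to\Omega^2Q$ defined by $\gamma$ and $f$ are homotopic. Indeed, for $t\in[i/N,(i+1)/N]$, both $f(x,u,t)$ and the affine interpolation lie within $L/N$ of $f(x,u,i/N)$. So we can join them linearly and apply $r$.

**The intersection.** Choose a smooth $\tau:[0,1]\to[0,1]$, supported in $(0,1)$, with $\tau(u)=1$ unless $\gamma(\cdot,u)\equiv*$. Put
$$Z=\{(x,u,w)\in B\times[0,1]\times D:\ \gamma(x,u)=g_{\tau(u)}(w)\}.$$
This compact set has no point with $w\in\partial D$. If $\tau(u)=1$, this follows from (ii). Otherwise $\gamma(x,u)$ is constant, and it follows from (i).

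For $u\notin\operatorname{supp}\tau$ the equation reads $g_0(w)=*$. Its solutions are $w=(s,*,\dots,*)$ with $s\in\psi^{-1}(*)$. They are regular points of $g_0=\psi\times\mathrm{id}$, and their signs add up to $d$.

To make the equation transverse everywhere, choose a smooth $\lambda\ge0$, supported in $(0,1)$ and positive on $\operatorname{supp}\tau$. Replace each vertex $\gamma(x,u)_i$ by
$$r\big(\gamma(x,u)_i+\lambda(u)y_i\big),\qquad y\in(\mathbb R^\nu)^N\text{ small}.$$
Where $\lambda>0$, the new polygon depends submersively on $y$. Where $\lambda=0$, the equation is already transverse. By Sard's theorem, transversality holds for almost every small $y$. For small $y$ there are still no solutions with $w\in\partial D$, and the homotopy class of $\gamma:B\to\Omega^2Q$ is unchanged.

After this perturbation, $Z$ is a compact oriented manifold of dimension $\dim B+1$. Up to an overall sign,
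$$\partial Z=\big(B\times\{1\}\times\psi^{-1}(*)\big)-\big(B\times\{0\}\times\psi^{-1}(*)\big),$$
where the points of $\psi^{-1}(*)$ carry their signs.

**A map $Z\to\Omega^2Q$.** To $(x,u,w)\in Z$ assign the concatenation of three paths of loops:

1. the path (10), from a constant loop to $g_0(w)$;
2. the path $v\mapsto g_{v\tau(u)}(w)$, from $g_0(w)$ to $g_{\tau(u)}(w)=\gamma(x,u)$;
3. the path $v\mapsto\gamma(x,u+v(1-u))$, from $\gamma(x,u)$ to $*$.

This assignment is continuous. At $u=1$ all three paths are constant at $*$. At $u=0$ the first two are constant at $*$, and the third is $\gamma(x,\cdot)$. So the image of $[\partial Z]$ in $H_*(\Omega^2Q)$ is
$$\pm d\,\big(f_*[B]-\mathrm{const}_*[B]\big)=\pm d[f].$$
This class vanishes because the map extends over $Z$, which contradicts the hypothesis. This proves Theorem 1, and with it Theorem A. ∎

## 7. The variants of Theorem A

The variants in [BDHO] follow from Theorem 1 and standard topology. Nothing in this section is needed above. We use three classical facts.

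- **(T)** Every integral homology class has a nonzero multiple represented by a map from a closed oriented manifold. Every mod 2 class is represented by a map from a closed manifold [Th].
- **(S)** If each reduced integral homology group of a connected H-space is killed by a power of $d$, then so is each homotopy group. This is the Hurewicz theorem modulo a Serre class [Sp, §9.6].
- **(L)** If multiplication by $2$ is bijective on the reduced integral homology of a connected H-space, then it is bijective on its homotopy groups [HMR, Ch. II, Theorem 3B].

Note also that every map $B\to\Omega^2Q$ is homotopic to a sweepout: precompose with a degree one map $S^2\to S^2$ that collapses the complement of a small disc to the base point, and smooth.

**Homological version** ([BDHO, Theorem B]). Suppose $H_n(U;\mathbb Z)\to H_n(Q;\mathbb Z)$ is nonzero and $\pi_k(Q)\otimes\mathbb Q\ne0$ for some $k\ge2$. By (T) there is a map $\varphi:S\to U$ with $d\neq0$, so Theorem A applies to $\partial U$.

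**Torsion refinement** ([BDHO, §5.2]). *Let $Q,S$ be oriented, $d\neq0$ and $\varphi(S)\subset U$. If $\partial U$ fails the contractible almost existence property, then:*

- *$\pi_2(Q)=0$;*
- *the first nonzero higher homotopy group of $Q$, if there is one, is killed by $d$;*
- *each higher homotopy group of $Q$ is killed by a power of $d$.*

*Proof.* Put $X=\Omega^2Q$. By Theorem 1(b), $d[f]=0$ for every sweepout. Taking $B$ to be a point shows that $X$ is connected, since $H_0(X)$ is torsion free. Thus $\pi_2(Q)=0$. The second claim follows from the construction in §2.

For the third, note that $d$ kills the image of the map $\widetilde\Omega^{SO}_k(X)\to\widetilde H_k(X)$ from reduced oriented bordism. By the Atiyah–Hirzebruch spectral sequence, its cokernel has a finite filtration whose quotients are subquotients of the groups $\widetilde H_i(X;\Omega^{SO}_{k-i-1})$ with $i<k$. By induction on $k$, each $\widetilde H_k(X)$ is killed by a power of $d$. Now apply (S). ∎

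**Nonorientable version** ([BDHO, Theorem C]). *Drop the orientability of $Q$ and $S$, and suppose $\pi\circ\varphi$ has nonzero degree mod 2. If $\pi_2(Q)\ne0$, or $\pi_k(Q)\otimes\mathbb Z/2\ne0$ for some $k\ge3$, then the conclusion of Theorem A holds.*

*Proof.* Orientations entered the proof of Theorem 1 only in counting $\partial Z$. So Theorem 1 holds with $\mathbb Z/2$ coefficients and unoriented $Q,S,B$. If the conclusion failed, (T) would give $\widetilde H_*(\Omega^2Q;\mathbb Z/2)=0$. Then $\pi_2(Q)=0$, and multiplication by $2$ is bijective on $\widetilde H_*(\Omega^2Q;\mathbb Z)$. By (L), $\pi_k(Q)\otimes\mathbb Z/2=0$ for all $k\ge3$, a contradiction. ∎

We have not reproved the DG Floer theory of [BDHO], which the argument bypasses, or their further applications (Theorems G–I). Their conjecture that the property holds for every closed hypersurface when $Q$ is not aspherical is not settled here.
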